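\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\kP}{\mathfrak{P}}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\title{Real Isolated Points of an Algebraic Hypersurface\\ from a Penalty Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le, Safey El Din and de Wolff used roadmaps to show that a probabilistic
algorithm finds the isolated real zeros of a polynomial of degree $d$ in $n$
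variables with $(nd)^{O(n\log n)}$ arithmetic operations. We give a short,
elementary proof of their theorem. Whether a zero is isolated is read from the
positivity of one explicit penalty function, and positivity is tested by
comparing the signatures of two symmetric matrices. The algorithm is
deterministic and costs $(2d+1)^{O(n)}$ operations in the same model.
\end{abstract}

\section{Introduction}

Let $f\in\QQ[x_1,\dots,x_n]$ have degree $d\ge1$ and let $\cH\subset\CC^n$ be
its zero set. We write $\sZ(\cH)$ for the set of points of $\cH\cap\RR^n$ that
have a neighbourhood in $\RR^n$ containing no other zero of $f$. The problem is
to compute this set.

\paragraph*{Motivation}
An isolated real solution of the equations of a mechanism is a configuration
that cannot move; see \cite{LSW} for applications to the design of materials. A
system of real equations is equivalent to one equation, its sum of squares, so
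hypersurfaces are the case to treat.

\paragraph*{State-of-the-art}
Quantifier elimination solves the problem with $d^{O(n^2)}$ operations. Le,
Safey El Din and de Wolff \cite[Theorem~1]{LSW} obtained $(nd)^{O(n\log n)}$.
They compute a finite set of candidates as limits of polar varieties in generic
coordinates. They then reduce to a compact set, apply Thom's isotopy lemma, and
decide which candidates are connected to others using the roadmaps of
\cite{SS}.

The introduction of \cite{LSW} also records a suggestion of its reviewers:
compute a point in each connected component, and decide whether an
infinitesimal sphere around it meets $\cH\cap\RR^n$. This would cost
$d^{O(n)}$, but it requires adapting a general sampling algorithm of \cite{BPR}
to a coefficient ring with zero divisors. As we recall it, Le's thesis
\cite{Le} reaches $d^{O(n)}$ with a probabilistic algorithm that also tests
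candidates against small spheres. We cite the thesis from memory, and claim no
priority for the bound $d^{O(n)}$. For related local questions at one given
point, see Guo and Pham \cite{GP} (the type of a degenerate critical point) and
Brysiewicz and Sinn \cite{BS} (a one-sided isolation test over $\CC$).

\paragraph*{Main result}
We use the output format of \cite{LSW}. A \emph{zero-dimensional
parametrization} is a tuple $\kP=(w,v_1,\dots,v_n)$ in $\QQ[t]$ with $w$
square-free. With $v=(v_1,\dots,v_n)$, it represents the finite set
$Z(\kP)=\{v(\alpha)\mid\alpha\in\CC,\ w(\alpha)=0\}$. Together with a list of
boxes in $\RR^n$ with rational corners, it \emph{encodes} $\sZ(\cH)$ if each
box contains exactly one point of $Z(\kP)$ and these points are exactly those
of $\sZ(\cH)$.

We count arithmetic operations and comparisons in $\QQ$. As in
\cite[Section~4]{LSW}, isolating the real roots of a univariate polynomial of
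degree $D$ is charged $D^{O(1)}$ operations. Remark~\ref{rem:model} shows that
such a convention is unavoidable for rational boxes. We use it only once, after
the isolated points have been identified.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm which, given $f\in\QQ[x_1,\dots,x_n]$ of
degree $d\ge1$, computes a zero-dimensional parametrization and isolating boxes
encoding $\sZ(\cH)$ with $(2d+1)^{O(n)}$ operations in $\QQ$.
\end{theorem}

The bound is $d^{O(n)}$ for $d\ge2$, and the theorem implies
\cite[Theorem~1]{LSW}. There is no assumption of smoothness, compactness or
genericity.

The proof rests on the polynomial
\[
\lambda f(p+rx)^2+1-3\|x\|^2+x_1^{2d+2}+\dots+x_n^{2d+2}.
\]
For $r$ small and then $\lambda$ large, it is positive on $\RR^n$ exactly when
the zero $p$ is isolated. Its partial derivatives are already a Gr\"obner basis,
whatever $p$, $r$ and $\lambda$ are. Positivity can therefore be tested by
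linear algebra without ever dividing by a parameter, and the difficulty with
zero divisors does not arise. The geometry needed consists of two compactness
arguments. We use no roadmaps, Puiseux series, sampling algorithm or quantifier
elimination, and not even the finiteness of the number of connected components.

Our contribution is this criterion and the short proof it permits. It can be
seen as a penalized form of the sphere test above. The tools are known.
Quadratic penalties go back to Courant \cite{Courant}. Adding pure powers to
obtain a Gr\"obner basis, and then passing to limits of critical points, is the
method of Hanzon and Jibetean \cite{HJ}; a similar deformation underlies
\cite[Chapter~12]{BPR}. Recovering coordinates by varying a linear form is
Kronecker's idea, used with Newton lifting in \cite{GLS}. Hermite matrices with
parameters are studied in \cite{LS}, and two Hermite signatures are compared to
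certify positivity at real solutions in \cite{AS}.

\paragraph*{Structure of the paper}
Section~\ref{sec:geometry} proves the two geometric statements.
Section~\ref{sec:algorithm} turns them into an algorithm, and
Section~\ref{sec:complexity} counts its operations.

\section{The geometry of the problem}\label{sec:geometry}

Throughout, $\|\cdot\|$ is the Euclidean norm and
\[
e=2d+2\ge4,\qquad N=(e-1)^n=(2d+1)^n .
\]

\subsection{Candidates for isolated points}

Put
\begin{equation}\label{eq:F}
F_\lambda(x)=\lambda f(x)^2+x_1^e+\dots+x_n^e .
\end{equation}

\begin{lemma}\label{lem:limit}
Let $p\in\sZ(\cH)$. For all large $\lambda$ there is a real critical point
$y_\lambda$ of $F_\lambda$, such that $y_\lambda\to p$ as $\lambda\to+\infty$.
\end{lemma}

\begin{proof}
Take a closed ball $B$ centred at $p$ in which $p$ is the only zero of $f$, and
let $y_\lambda$ minimize $F_\lambda$ on $B$. Then
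\[
\lambda f(y_\lambda)^2\le F_\lambda(y_\lambda)\le F_\lambda(p)=p_1^e+\dots+p_n^e ,
\]
so $f(y_\lambda)\to0$. As $B$ is compact, this forces $y_\lambda\to p$. For
large $\lambda$ the minimizer $y_\lambda$ is thus interior to $B$, hence
critical.
\end{proof}

\subsection{Identification of isolated points}

Put
\begin{equation}\label{eq:G}
\psi(x)=1-3\|x\|^2+x_1^e+\dots+x_n^e,\qquad
G_{p,r,\lambda}(x)=\lambda f(p+rx)^2+\psi(x).
\end{equation}

\begin{proposition}\label{prop:criterion}
Let $p\in\cH\cap\RR^n$.
\begin{enumerate}
\item[(a)] If $p$ is isolated, then for each sufficiently small $r>0$ we have
$G_{p,r,\lambda}>0$ on $\RR^n$ for all large $\lambda$.
\item[(b)] If $p$ is not isolated, there are arbitrarily small $r>0$ such that
$G_{p,r,\lambda}$ takes a negative value for every $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The set $K=\{x\in\RR^n\mid\psi(x)\le0\}$ is compact and does not contain
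$0$. So for small $r>0$ the set $p+rK$ contains no zero of $f$, and $f(p+rx)^2$
has a positive lower bound on $K$. For large $\lambda$ we get
$G_{p,r,\lambda}>0$ on $K$. Outside $K$ we have $G_{p,r,\lambda}\ge\psi>0$.

(b) Let $q\ne p$ be a real zero of $f$, as close to $p$ as we like. Set
$r=\|q-p\|$ and $x=(q-p)/r$. Since $\|x\|=1$, we have $\sum x_i^e\le1$, and so
$G_{p,r,\lambda}(x)=\psi(x)\le-1$.
\end{proof}

\section{Algorithm}\label{sec:algorithm}

\subsection{General description}

The algorithm has three steps.
\begin{enumerate}
\item \textsf{Candidates} uses Lemma~\ref{lem:limit} to compute a
parametrization $\kP=(w,v)$ such that each isolated point is $v(\alpha)$ for a
real root $\alpha$ of $w$.
\item \textsf{IsIsolated} uses Proposition~\ref{prop:criterion} to select the
real roots $\alpha$ with $v(\alpha)\in\sZ(\cH)$.
\item \textsf{Boxes} encloses the selected points in boxes.
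\end{enumerate}

We rely on four textbook facts. The signature $\sig H$ of a real symmetric
matrix $H$ is the number of its positive eigenvalues minus the number of its
negative ones.
\begin{enumerate}
\item[(F1)] \emph{Buchberger's criterion} \cite[Chapters~2 and~5]{CLO}.
Polynomials over a field with pairwise coprime leading monomials form a
Gr\"obner basis. The monomials divisible by none of these leading monomials are
then a basis of the quotient algebra.

\item[(F2)] \emph{Hermite's theorem} \cite{PRS}, \cite[Chapter~4]{BPR}. Let
$I\subset\RR[x]$ be an ideal, not necessarily radical, such that $\RR[x]/I$ has
a finite basis $\cB$. Let $M_h$ be the matrix of multiplication by $h\in\RR[x]$,
and let $H_h=(\Tr M_{hbb'})_{b,b'\in\cB}$. Then $\sig H_h=\sum_y\sign h(y)$,
where $y$ runs over the distinct real zeros of $I$.

\item[(F3)] \emph{Descartes' rule} \cite[Chapter~2]{BPR}. If a real symmetric
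matrix has characteristic polynomial $C(T)$, its signature is the number of
sign changes in the coefficients of $C(T)$ minus that number for $C(-T)$.

\item[(F4)] \emph{Univariate sign determination} \cite[Chapter~10]{BPR}. Given
$w\ne0$ and $q_1,\dots,q_s$ in $\QQ[t]$, of degree at most $D$, one can list
the real roots of $w$ and find the sign of every $q_j$ at each of them with
$(sD)^{O(1)}$ operations. Each root is named by its \emph{Thom encoding}, the
list of signs of the derivatives of $w$ at that root. No root isolation is
involved.
\end{enumerate}

\subsection{Multiplication matrices}

Let $A$ be a polynomial ring over $\QQ$ in at most three parameters. Both
\eqref{eq:F} and \eqref{eq:G} will be used in the form
\begin{equation}\label{eq:shape}
G=x_1^e+\dots+x_n^e+g,\qquad g\in A[x],\quad \deg_x g<e .
\end{equation}
Let $\cB$ be the set of the $N$ monomials in $x$ whose exponents are all at most
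$e-2$.

\begin{lemma}\label{lem:matrices}
Let $G$ be as in \eqref{eq:shape}. For each $h\in A[x]$ there is an $N\times N$
matrix $M_h$ over $A$, and hence a symmetric matrix
$H_h=(\Tr M_{hbb'})_{b,b'\in\cB}$ over $A$, such that for all real values of
the parameters:
\begin{enumerate}
\item[(a)] $\cB$ is a basis of
$\RR[x]/\langle\partial_1G,\dots,\partial_nG\rangle$, and $M_h$ is the matrix
of multiplication by $h$ in this basis;
\item[(b)] $G>0$ on $\RR^n$ if and only if $\sig H_G=\sig H_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a degree ordering, the leading term of $\partial_iG$ is $ex_i^{e-1}$,
whatever the parameters are. So $\cB$ is a basis by (F1). A monomial outside
$\cB$ can be written $x_i^{e-1}m$, and modulo $\partial_iG$ we have
\begin{equation}\label{eq:rewrite}
x_i^{e-1}m\equiv-\tfrac1e\,m\,\partial_ig .
\end{equation}
The right side has smaller degree in $x$. By induction on the degree, every
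monomial reduces to an $A$-linear combination of $\cB$. The reductions of the
products $hb$, for $b\in\cB$, are the columns of $M_h$.

(b) By (F2), the two signatures agree if and only if $G$ is positive at all its
real critical points. Since $G$ tends to $+\infty$ at infinity, it attains its
minimum at one of these points.
\end{proof}

\subsection{Computation of candidates}

We store a point $x$ as the polynomial
$\ell_x(u)=x_1+x_2u+\dots+x_nu^{n-1}$. Apply Lemma~\ref{lem:matrices} to
$F_\lambda$, with $A=\QQ[\lambda,u]$ and $h=\ell_x(u)$, and expand
\[
\chi(\lambda,u,t)=\det(t\,\mathrm{Id}-M_h)
=\lambda^kP(u,t)+(\text{terms of lower degree in }\lambda),\qquad P\ne0 .
\]
Let $R=P/\gcd(P,\partial_tP)\in\QQ[u,t]$. Up to a constant, this is the product
of the distinct irreducible factors of $P$ that involve $t$.

\begin{lemma}\label{lem:root}
If $p\in\sZ(\cH)$, then $R(u,\ell_p(u))=0$ in $\RR[u]$.
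\end{lemma}

\begin{proof}
Fix $u\in\RR$ and take $y_\lambda$ from Lemma~\ref{lem:limit}. By the
Cayley--Hamilton theorem, $\chi(\lambda,u,\ell_x(u))$ lies in the ideal of
$\RR[x]$ generated by the partial derivatives of $F_\lambda$. It therefore
vanishes at $x=y_\lambda$. Divide by $\lambda^k$ and let $\lambda\to+\infty$ to
get $P(u,\ell_p(u))=0$. As $u$ was arbitrary, this is an identity in the domain
$\RR[u]$. So some irreducible factor of $P$ vanishes at $t=\ell_p(u)$, and this
factor must involve $t$.
\end{proof}

If $R$ is constant, then $\sZ(\cH)$ is empty, and we return $w=1$ and no boxes.
Otherwise we recover the polynomial roots of $R$ by Newton's iteration. The
resultant $\Res_t(R,\partial_tR)\in\QQ[u]$ is non-zero. Let $u_0$ be the least
non-negative integer at which it does not vanish. Then
\[
w(t)=R(u_0,t)
\]
is square-free of degree $\deg_tR\le N$. Let $z\in\QQ[t]$ be an inverse of $w'$
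modulo $w$. Reducing modulo $w(t)$ and $(u-u_0)^n$, compute
\begin{equation}\label{eq:newton}
\theta_1=t,\qquad \theta_{j+1}=\theta_j-z(t)\,R(u,\theta_j)\quad(1\le j<n).
\end{equation}
Write $\theta_n=v_1(t)+v_2(t)u+\dots+v_n(t)u^{n-1}$, with $\deg v_i<\deg w$.
The output of \textsf{Candidates} is $\kP=(w,v_1,\dots,v_n)$.

\begin{proposition}\label{prop:candidates}
Every $p\in\sZ(\cH)$ equals $v(\alpha)$ for a real root $\alpha$ of $w$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:root}, $R=(t-\ell_p(u))\,S(u,t)$ with $S\in\RR[u,t]$. So
$\alpha=\ell_p(u_0)$ is a real root of $w$, and
$S(u_0,\alpha)=w'(\alpha)=1/z(\alpha)$. Put $\eta_j(u)=\theta_j(u,\alpha)$. We
claim that $(u-u_0)^j$ divides $\eta_j-\ell_p$ for $1\le j\le n$. This is clear
for $j=1$. If it holds for some $j<n$, then $\eta_j(u_0)=\alpha$, and
\eqref{eq:newton} gives
\[
\eta_{j+1}-\ell_p\equiv(\eta_j-\ell_p)\bigl(1-z(\alpha)S(u,\eta_j)\bigr)
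\pmod{(u-u_0)^n}.
\]
The second factor vanishes at $u=u_0$, which proves the claim for $j+1$. Since
$\eta_n$ and $\ell_p$ both have degree less than $n$, they are equal. That is,
$v(\alpha)=p$.
\end{proof}

\subsection{Description of \textsf{IsIsolated}}

All candidates are treated at once, by keeping $t$ as an indeterminate. Apply
Lemma~\ref{lem:matrices} with $A=\QQ[t,r,\lambda]$ to
\[
G=\lambda f(v(t)+rx)^2+\psi(x),
\]
and compute the characteristic polynomials of $H_1$ and $H_G$. Expand each of
their coefficients as
\[
c(t,r,\lambda)=\sum_{i,j}c_{ij}(t)\,\lambda^ir^j .
\]
Using (F4), find the signs of all the $c_{ij}$, and of $f(v(t))$, at the real
roots of $w$.

Fix such a root $\alpha$. If all $c_{ij}(\alpha)$ vanish, the \emph{eventual
sign} of $c$ is $0$. Otherwise it is the sign of the non-zero $c_{ij}(\alpha)$
with the largest $i$ and, for that $i$, the smallest $j$. Applying the rule (F3)
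to the eventual signs of the coefficients of the two characteristic polynomials
gives two integers $\sigma_1(\alpha)$ and $\sigma_G(\alpha)$.
\textsf{IsIsolated} selects $\alpha$ when
\begin{equation}\label{eq:test}
f(v(\alpha))=0\qquad\text{and}\qquad\sigma_1(\alpha)=\sigma_G(\alpha).
\end{equation}

\begin{proposition}\label{prop:test}
A real root $\alpha$ of $w$ satisfies \eqref{eq:test} if and only if
$v(\alpha)\in\sZ(\cH)$.
\end{proposition}

\begin{proof}
Let $p=v(\alpha)$; we may assume $f(p)=0$. Consider a coefficient $c$ for which
$c(\alpha,r,\lambda)$ is not the zero polynomial. Its leading coefficient in
$\lambda$ is a polynomial in $r$, which for small $r>0$ has the sign of its
lowest term. This is the eventual sign of $c$. There are finitely many $c$, so
there is an $r_0>0$ with the following property: for each $r\in(0,r_0)$ and all
sufficiently large $\lambda$, every $c(\alpha,r,\lambda)$ has its eventual sign.

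For such $r$ and $\lambda$, the matrices $H_1$ and $H_G$ at
$(\alpha,r,\lambda)$ have signatures $\sigma_1(\alpha)$ and $\sigma_G(\alpha)$,
by (F3). Lemma~\ref{lem:matrices}(b) then says that
\[
\sigma_1(\alpha)=\sigma_G(\alpha)\iff G_{p,r,\lambda}>0\text{ on }\RR^n .
\]
If $p$ is isolated, Proposition~\ref{prop:criterion}(a) provides such $r$ and
$\lambda$ for which the right side holds. If $p$ is not isolated,
Proposition~\ref{prop:criterion}(b) provides such $r$ and $\lambda$ for which
it fails.
\end{proof}

By Propositions~\ref{prop:candidates} and~\ref{prop:test}, $\sZ(\cH)$ is exactly
the set of points $v(\alpha)$ with $\alpha$ selected.

\subsection{Description of \textsf{Boxes}}

Let $W(T)$ be the square-free part of $\prod_{i=1}^n\Res_t(w(t),T-v_i(t))$. It
has degree at most $nN$, and its roots are the coordinates of the points of
$Z(\kP)$. Isolate its real roots in disjoint intervals with rational endpoints.
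Apply (F4) to $w$ and the polynomials $v_i-a$, where $a$ runs over the
endpoints. This tells us which interval contains $v_i(\alpha)$, for each $i$ and
each selected $\alpha$. The product of these $n$ intervals is a box containing
$v(\alpha)$. It contains no other point of $Z(\kP)$, because each interval
contains only one root of $W$. So $\kP$ and these boxes encode $\sZ(\cH)$.

\section{Complexity analysis}\label{sec:complexity}

It remains to show that each step costs $N^{O(1)}$ operations. Note that
$n,d\le N$. For polynomials in a bounded number of variables, products, exact
divisions, gcds and resultants take a number of operations polynomial in the
degrees \cite[Chapter~6]{GG}. Our coefficient rings have at most three
variables, so it is enough to bound the degrees and the number of such
operations.

\paragraph*{The matrices}
We only need $M_h$ for $\deg_xh\le3ne$, so only monomials of degree at most
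$4ne$ have to be reduced. Their number is at most
\[
\binom{5ne}{n}\le(15e)^n\le N^4 .
\]
This also bounds the number of monomials in $x$ that appear when $F_\lambda$
and $G$ are expanded. In both cases $g$ has degree $\delta=N^{O(1)}$ in the
parameters, since $\deg v_i<N$.

Tabulate the reductions in order of increasing degree. By \eqref{eq:rewrite},
each new entry is an $A$-linear combination of earlier ones. By induction, the
entry of a monomial of degree $j$ has degree at most $j\delta$ in the
parameters. Hence the table, and all the matrices $M_h$ and $H_h$ that we use,
cost $N^{O(1)}$ operations, and their entries have degree $N^{O(1)}$. A
characteristic polynomial is obtained from the traces of the first $N$ powers of
the matrix by Newton's identities. This divides only by integers and multiplies
the degree bound by $N$.

\paragraph*{The three steps}
In \textsf{Candidates}, the polynomials $P$, $R$ and $\Res_t(R,\partial_tR)$
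have degree $N^{O(1)}$, so $u_0$ is found after $N^{O(1)}$ trials. The iteration
\eqref{eq:newton} takes $N^{O(1)}$ ring operations in a $\QQ$-algebra of
dimension at most $nN$. \textsf{IsIsolated} applies (F4) to $N^{O(1)}$
polynomials of degree $N^{O(1)}$. \textsf{Boxes} computes $W$, makes one call to
real root isolation in degree at most $nN$, and applies (F4) once more. The
total is $N^{O(1)}=(2d+1)^{O(n)}$, and Theorem~\ref{thm:main} is proved. \qed

\begin{remark}\label{rem:model}
The convention on root isolation plays no part before \textsf{Boxes}. The
parametrization and the Thom encodings of the selected roots already describe
$\sZ(\cH)$ exactly, and they cost $(2d+1)^{O(n)}$ operations however large the
coefficients of $f$ are.

For boxes with rational corners, no algorithm can do without the convention.
Take $n=1$ and $f=(x^2-a)(x^2-a-1)$, with $a$ a positive integer. Some endpoint
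of the output must lie in $[\sqrt a,\sqrt{a+1}\,]$. A bounded number of
arithmetic operations and comparisons can only return values of finitely many
rational functions of $a$, and none of them grows like $\sqrt a$. So the
algorithm fails for all large $a$. The same holds for each fixed outcome of the
random choices of a probabilistic algorithm. See \cite{BMST} for sharper lower
bounds of this kind.
\end{remark}

\end{document}
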